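# Sharp soundness for single-orbit tests of affine-invariant codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman and Oppenheim proved that a $k$-query single-orbit test rejects a word at distance $\delta$ from the code with probability $\Omega_p(\min\{k\delta,k^{-2}\})$. The threshold $k^{-2}$ goes back to Kaufman and Sudan. In the standard setting, where domain and alphabet have the same characteristic, we prove the bound $\min\{k\delta/2,\,1/(12k)\}$ for every single-orbit test over every finite field. This is sharp up to constants. We then show that every nonzero single-orbit code on $\mathbb F_q^n$ has a single-orbit test with at most $2k$ queries and rejection probability $\Omega(\min\{k\delta,1/q\})$. So over a fixed field all these codes are optimally testable, although not every test for them is optimal. We also determine the worst-case dependence on $q$ of the flat test for Reed–Muller and lifted codes.

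## 1. Introduction

### Setting

Let $K=\mathbb F_q$ and $F$ be finite fields of the same characteristic $p$. Put $V=K^n$ and $N=q^n$.

A *constraint* is a nonzero function $h:K^m\to G$, where $m\ge1$ and $G$ is a finite-dimensional $F$-vector space. Its *weight* is $k=|\operatorname{supp}h|$. The case $G=F$ is one parity check, and a larger $G$ allows several checks on the same points.

Let $\Gamma$ be the set of all affine maps $K^m\to V$. For $f:V\to F$ and $A\in\Gamma$, define
$$s_{h,f}(A)=\sum_{a\in K^m}f(A(a))\,h(a),\qquad \operatorname{rej}_h(f)=\Pr_{A\in\Gamma}[s_{h,f}(A)\ne0].$$
The *single-orbit code* of $h$ is $C_h=\{f:\operatorname{rej}_h(f)=0\}$. We write $\delta=\delta(f,C_h)$ for relative Hamming distance. A union bound gives $\operatorname{rej}_h(f)\le k\delta$.

Following [KO], a family of tests is *amplified with exponent $\tau$* if
$$\operatorname{rej}_h(f)\ge c\,k\min\{\delta,k^{-\tau}\}$$
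for a constant $c>0$. Exponent $1$ is called *optimal testing*.

### Previous results

**General constraints.** Kaufman and Sudan [KS] proved $\operatorname{rej}_h(f)\ge\frac12\min\{\delta,k^{-2}\}$.

Kaufman and Oppenheim [KO] obtained exponent $3$ for codes modelled over their high-dimensional expanding systems. (Their Theorem 5.1 prints the exponent as $2$, but its proof and their introduction give $3$.) For $F=\mathbb F_p$, a $0/1$-valued $h$, and $q^n\ge2^{11}p^2k^4$, they deduced a rejection probability of at least
$$\frac{k}{2^{15}p^4}\min\{\delta,k^{-3}\}.$$
To my knowledge, $k^{-2}$ has remained the best threshold for general constraints.

**Special tests.** The flat test is optimal for Reed–Muller codes [BKSSZ, HSS] and for lifted codes [HRZS]. The best bound for the $m$-flat test is $q^{-O(1)}\min\{1,q^m\delta\}$, due to Kaufman and Minzer [KM].

Minzer and Zheng [MZ] proved the bound $q^{-O(1)}\min\{1,k\delta\}$ for constraints of a certain product form. They asked whether every local test of an affine-invariant code is optimal.

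Kelman, Meir and Zheng [KMZ] gave a different tester for lifted codes, with optimal soundness and absolute constants. Its query count is governed by the dimension and distance of a restriction of the code, rather than by $k$.

### New results

**Theorem 1.** For every constraint $h$ of weight $k$ and every $f:V\to F$,
$$\operatorname{rej}_h(f)\ge\min\Big\{\frac{k\delta}{2},\ \frac1{12k}\Big\}.$$

This lowers the exponent from $3$ to $2$. The constants are absolute, and there is no condition on $q$, $n$ or $k$.

**Theorem 2.** Let $h$ have weight $k$, with $C_h\ne\{0\}$. There is an explicit constraint $h^+$, with values in the same space $G$ and weight at most $2k$, such that $C_{h^+}=C_h$ and, for every $f$,
$$\operatorname{rej}_{h^+}(f)\ge\min\Big\{\frac{k\delta}{8},\ \frac1{72\min\{k,q\}}\Big\}.$$

Over a fixed $K$, therefore, every such code has a test of exponent $1$. Constant rejection probability costs $O(k\min\{k,q\}+1/\delta)$ queries, compared with $O_p(k^3+1/\delta)$ from [KO].

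Now let $\mathcal B\subsetneq F^{K^m}$ be a subspace closed under composition with affine maps, and let $n\ge m$. Its *lift* consists of the functions on $V$ whose restriction to every $m$-flat lies in $\mathcal B$. The *flat test* checks one uniformly random $m$-flat.

**Theorem 3.** The flat test rejects a function at distance $\delta$ from the lift with probability at least
$$\min\Big\{\frac{q^m\delta}{2},\ \frac1{8q}\Big\}.$$

**Theorem 4 (sharpness).** Each of the following holds with a $0/1$-valued constraint and all sufficiently large $n$.

- **(a)** For every fixed $K$, there are constraints of arbitrarily large weight $k$, and words $f$, with $k\delta\ge1$ and $\operatorname{rej}_h(f)\le q^2/k$.
- **(b)** Let $K=F=\mathbb F_p$ with $p$ odd, let $m\ge1$, and let $h\equiv1$ on $K^m$. Some $f$ has $k\delta\ge2/3$ and $\operatorname{rej}_h(f)\le3/p$. The corresponding flat test rejects $f$ with probability at most $4/p$.
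- **(c)** If $K$ and $F$ are allowed different characteristics, there is an example with $k=q$, $k\delta=2$ and $\operatorname{rej}_h(f)=2/k^2$.

By (a), exponent $2$ cannot be improved over any fixed field. This answers the question of [MZ] negatively, and it shows that Theorem 2 must change the constraint. By (b), the thresholds $1/k$ in Theorem 1 (take $m=1$) and $1/q$ in Theorem 3 are sharp up to absolute constants.

The definitions of [KO] allow different characteristics, and their expansion argument covers example (c). So exponent $3$ is sharp in that generality, and any improvement needs an input beyond expansion.

We sample all affine maps, as [KS] and [MZ] do, whereas [KO] samples injective maps. Section 7 transfers Theorem 1 to injective maps when $m<n$ or $q\ge25k$. We make no claim for injective sampling in the remaining case, $m=n$ with $q<25k$.

### Sources of the ideas

Theorem 1 combines the row–column identity of [KS] and the greedy correction used in [KO] with an inequality of Szőnyi and Weiner [SW] from finite geometry. We apply that inequality over the field of order $q^n$.

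Theorems 2 and 3 rest on a structure theorem (Theorem 7). Its proof follows the strategy of [KM, MZ]: the rejecting maps expand poorly, so they concentrate on a point. We replace their global hypercontractivity by a third-moment identity and a pointwise inequality, which need no assumption on the form of the constraint.

## 2. Notation

Write $\operatorname{wt}(g)$ for the fraction of points at which a function $g$ is nonzero.

Put $W=K^{m+1}$ and identify $a\in K^m$ with $(1,a)\in W$. Then $\Gamma=\operatorname{Hom}(W,V)$, and distinct points of $K^m$ are linearly independent. For $w\in V$ and $\ell\in W^*$, let $w\otimes\ell\in\Gamma$ be the map $\beta\mapsto\ell(\beta)w$.

We use two elementary facts.

- The restrictions of a uniformly random linear map to two subspaces are uniform. They are independent conditionally on the restriction to the intersection.
- Let $L$ be a finite field of characteristic $p$. The additive group $G$ embeds in a finite extension $E$ of $L$. Under this embedding, every function $L\to G$ is a polynomial over $E$ of degree at most $|L|-1$.

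## 3. Proof of Theorem 1

The planar inequality (1) below is that of Szőnyi and Weiner [SW, §2]. We include a proof, using a Hankel determinant.

**Lemma 5.** Let $L$ be a field of order $N$. Let $P$ be a polynomial in $d$ variables over an extension of $L$, of total degree at most $N-1$. Suppose $P$ is nonzero on an $\varepsilon$ fraction of $L^d$ and on a $\theta$ fraction of an affine hyperplane $Z$. Then
$$\theta(1-\theta)\le\varepsilon.$$

*Proof.* First consider a bivariate polynomial $P$. Let $r_y=|\{x\in L:P(x,y)\ne0\}|$ and $r=r_0$. We claim that
$$\sum_{y\ne0}r_y\ge r(N-r).\tag{1}$$
Assume $r\ge1$. With $u_x=(1,x,\dots,x^{r-1})^{\mathsf T}$, define the $r\times r$ matrix
$$\mathcal H(Y)=\sum_{x\in L}P(x,Y)\,u_xu_x^{\mathsf T}.$$

We have $\sum_{x\in L}x^c=0$ for $0\le c<N-1$. So a monomial $x^aY^b$ of $P$ contributes to entry $(i,j)$, where $0\le i,j<r$, only if $a+i+j\ge N-1$. This forces $b\le i+j$. Hence $\deg\det\mathcal H\le r(r-1)$.

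The matrix $\mathcal H(0)$ has the form $UDU^{\mathsf T}$, with $U$ an invertible Vandermonde matrix and $D$ an invertible diagonal matrix. So $\det\mathcal H$ is not the zero polynomial.

Since $\operatorname{rank}\mathcal H(y)\le r_y$, the determinant vanishes at $y$ to order at least $r-r_y$. Thus $\sum_{y\ne0}(r-r_y)\le r(r-1)$, which is (1).

For general $d$, let $Z_0$ be the direction space of $Z$. Choose $z\in Z$, $b\in Z_0$ and $c\notin Z_0$ uniformly and independently, and apply (1) to $P(z+xb+yc)$.

The points with $y=0$ are pairwise independent and uniform on $Z$. Therefore $\mathbb E[r(N-r)]=N(N-1)\theta(1-\theta)$. Each of the $N(N-1)$ points with $y\ne0$ is uniform off $Z$. So $P$ is nonzero on at least a $\theta(1-\theta)$ fraction of the complement of $Z$. The same lower bound holds on $Z$, and the lemma follows. ∎

Write $s=s_{h,f}$, $H=\operatorname{supp}h$ and $\varepsilon=\operatorname{wt}(s)$. We prove the following claim.

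> If $0<\varepsilon\le1/(12k)$, then changing one value of $f$ lowers $\varepsilon$ by at least $k/(2N)$.

Iterating the claim reaches a codeword after at most $2\varepsilon N/k$ changes, which proves Theorem 1.

**Step 1: a dichotomy.** Let $\theta(a,v)=\Pr[s(A)\ne0\mid A(a)=v]$. Identify $V$ with the extension $L$ of $K$ of degree $n$. Then $A(a)=x_0+\sum_i a_ix_i$, with $(x_0,\dots,x_m)\in L^{m+1}$.

Each summand of $s$ is a function of one $L$-linear form. So $s$ is a polynomial of degree at most $N-1$. The condition $A(a)=v$ defines a hyperplane, and Lemma 5 gives
$$\theta(a,v)\big(1-\theta(a,v)\big)\le\varepsilon.\tag{2}$$

**Step 2: a point that is usually rejected.** Let $M:W\otimes W\to V$ be a uniformly random linear map. Define its *rows* $M_a=M(a\otimes\cdot)$ and its *columns* $M^b=M(\cdot\otimes b)$, all of which are elements of $\Gamma$.

Distinct rows are independent, and so are distinct columns. The row $M_a$ and the column $M^b$ are independent given $M(a\otimes b)$. Expanding both sides shows that, in $G\otimes_FG$,
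$$\sum_{a\in H}h(a)\otimes s(M_a)=\sum_{b\in H}s(M^b)\otimes h(b).\tag{3}$$

Fix $a\in H$ and a map $A$ with $s(A)\ne0$, and condition on $M_a=A$. By (3), another row or some column must reject. Hence
$$1\le(k-1)\varepsilon+\sum_{b\in H}\theta(a,A(b)).$$
So some $v\in V$ has $\theta(a,v)\ge11/(12k)\ge11\varepsilon$. By (2), $\theta(a,v)\ge10/11$. Fix this $v$.

**Step 3: all positions suggest the same correction.** For $b\in H$ and $\lambda\in F$, let
$$p_b(\lambda)=\Pr[s(A)=\lambda h(b)\mid A(b)=v].$$
Condition on $M(a\otimes b)=v$. The other $2(k-1)$ rows and columns in (3) remain uniform, so they all accept with probability at least $5/6$.

In that event $h(a)\otimes s(M_a)=s(M^b)\otimes h(b)$. This forces $s(M_a)=\lambda h(b)$ and $s(M^b)=\lambda h(a)$ for a common $\lambda$. Therefore
$$\sum_\lambda p_a(\lambda)p_b(\lambda)\ge5/6.$$

Each of $p_a$ and $p_b$ has total mass at most $1$, so each takes a value at least $5/6$. They do so at the same $\lambda$, since otherwise the sum would be at most $1/3$. Thus a single $\lambda$ satisfies $p_b(\lambda)\ge5/6$ for all $b\in H$. It is nonzero, because $p_a(0)\le1/11$.

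**Step 4: the correction helps.** Put $x=k/N$ and $Y=|\{b\in H:A(b)=v\}|$. Then
$$\mathbb EY=x,\qquad \mathbb E[Y(Y-1)]\le x^2,\qquad \mathbb E[Y1_{s\ne0}]\ge5x/6.$$
Cauchy–Schwarz gives $(5x/6)^2\le\varepsilon(x+x^2)$. Since $\varepsilon\le1/12$, it follows that $x\le3/22<1/6$.

Replace $f(v)$ by $f(v)-\lambda$. A rejecting map $A$ becomes accepting if exactly one $b\in H$ has $A(b)=v$, and $s(A)=\lambda h(b)$ for that $b$. This has probability at least $5x/6-x^2\ge2x/3$.

An accepting map becomes rejecting with probability at most $\sum_{b\in H}p_b(0)/N\le x/6$. The net decrease is at least $x/2$, as claimed. ∎

## 4. A structure theorem

Choose a set $\mathcal P$ of representatives of the one-dimensional subspaces of $W$, containing all the vectors $(1,a)$. Call these vectors *finite*, and call the other representatives *infinite*.

An *array* is a function $e:\mathcal P\times V\to G$. It is *finite* if $e(\beta,\cdot)=0$ for every infinite $\beta$. Define
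$$s_e(A)=\sum_{\beta\in\mathcal P}e(\beta,A\beta),\qquad\|e\|=|\operatorname{supp}e|/N.$$
For example, $s_{h,f}=s_{h\boxtimes f}$, where $h\boxtimes f$ is the finite array $(a,v)\mapsto f(v)h(a)$.

**Lemma 6.** If $s_e=0$ and $\|e\|<1$, then $e=0$.

*Proof.* Suppose $e(\beta,v)\ne0$, and condition on $A\beta=v$. Every other $A\beta'$ is uniform. With probability at least $1-\|e\|>0$, all other terms of $s_e(A)$ vanish, and then $s_e(A)\neq0$. ∎

**Theorem 7.** Let $s=s_{e_0}$ for a finite array $e_0$. If $\operatorname{wt}(s)\le1/(8q)$, then $s=s_e$ for a finite array $e$ with $\|e\|\le2\operatorname{wt}(s)$.

*Proof.* Steps 1–3 apply to any array $e_0$, finite or not. Let $\varphi=1_{s\ne0}$, $\varepsilon=\mathbb E\varphi$ and $\eta=q\varepsilon\le1/8$. Assume $\varepsilon>0$.

**Step 1: Fourier concentration.** For fixed $A$ and $w$, the function $\ell\mapsto s(A+w\otimes\ell)$ is a sum of functions of the linear forms $\ell(\beta)$. It is therefore a polynomial of degree at most $q-1$. By the Schwartz–Zippel lemma,
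$$\mathbb E_\ell\,\varphi(A+w\otimes\ell)\ge\varphi(A)/q.\tag{4}$$
Define $T\varphi(A)=\mathbb E_{w,\ell}\,\varphi(A+w\otimes\ell)$, with $w\in V$ and $\ell\in W^*$ uniform. Then $\varphi\le qT\varphi$ pointwise.

Fix a nontrivial additive character $\omega$ of $K$. The characters of $\Gamma$ are $A\mapsto\omega(\operatorname{tr}(XA))$, for $X\in\operatorname{Hom}(V,W)$. The corresponding eigenvalue of $T$ is $\Pr_w[Xw=0]=q^{-\operatorname{rank}X}$.

Let $\varphi_r$ be the part of $\varphi$ with frequencies of rank $r$. Put $\nu=\mathbb E\varphi_1^2$ and $\nu'=\sum_{r\ge2}\mathbb E\varphi_r^2$. Then
$$\varepsilon^2+\nu+\nu'=\varepsilon\le q\,\mathbb E[\varphi\,T\varphi]\le q\varepsilon^2+\nu+\nu'/q.$$
Consequently
$$\nu'\le q\varepsilon^2,\qquad \nu\ge(1-\tfrac32\eta)\varepsilon.\tag{5}$$

**Step 2: a dense fibre.** Let $\theta=\max_{\beta,v}\mathbb E[\varphi\mid A\beta=v]$. We show that $\theta\ge7/16$ by bounding $\mathbb E\varphi_1^3$ from both sides.

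All frequencies of $\varphi_1^2$ have rank at most $2$. Cauchy–Schwarz and the pointwise inequality give
$$\frac{\nu^2}{\varepsilon}\le\mathbb E[\varphi\varphi_1^2]\le\mathbb E[qT\varphi\cdot\varphi_1^2]=\eta\nu+\mathbb E\varphi_1^3+\frac1q\mathbb E[\varphi_2\varphi_1^2].$$

A rank-two map has $q(q+1)$ ordered decompositions as a sum of two rank-one maps. Indeed, such a decomposition corresponds to an ordered pair of distinct lines in its image. By Cauchy–Schwarz, the rank-two part of $\varphi_1^2$ thus has squared norm at most $q(q+1)\nu^2$. By (5), the last term above is at most $\sqrt{q+1}\,\varepsilon\nu\le\eta\nu$. Hence
$$\mathbb E\varphi_1^3\ge(1-\tfrac72\eta)\nu.\tag{6}$$

For the upper bound, let $\beta$ range over $\mathcal P$, and let $y$ range over representatives of the one-dimensional subspaces of $V^*$. Put
$$g_\beta=\mathbb E[\varphi\mid A\beta]-\varepsilon,\qquad g^y=\mathbb E[\varphi\mid y\circ A]-\varepsilon,\qquad g_\beta^y=\mathbb E[\varphi\mid y(A\beta)]-\varepsilon.$$
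These are the parts of $\varphi_1$ whose frequencies have, respectively, image $K\beta$, kernel $\ker y$, and both. In each of the three families the squared norms sum to $\nu$.

Three rank-one maps with sum zero have a common image or a common kernel. Inclusion–exclusion in the Fourier expansion therefore gives
$$\mathbb E\varphi_1^3=\sum_\beta\mathbb E(g_\beta)^3+\sum_y\mathbb E(g^y)^3-\sum_{\beta,y}\mathbb E(g_\beta^y)^3.\tag{7}$$

Clearly $g_\beta\le\theta-\varepsilon$ and $-g_\beta^y\le\varepsilon$. To bound $g^y$, fix $w$ with $y(w)=1$. If $A$ is uniform subject to a given value of $y\circ A$, and $\ell$ is uniform, then $A+w\otimes\ell$ is uniform on $\Gamma$. So (4) gives $\mathbb E[\varphi\mid y\circ A]\le\eta$, and hence $g^y\le\eta$.

Now (7) gives $\mathbb E\varphi_1^3\le(\theta+\eta)\nu$. Comparing with (6), we obtain $\theta\ge1-\frac92\eta\ge7/16$.

**Step 3: $s$ is nearly constant on the fibre.** Define
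$$D_{w,\ell}s(A)=\sum_{c\in K}s(A+cw\otimes\ell),\qquad \sigma_we(\beta,v)=\sum_{c\in K}e(\beta,v+cw).$$
Since $qG=0$, every array $e$ satisfies
$$D_{w,\ell}s_e(A)=\sum_{\beta:\ \ell(\beta)\ne0}\sigma_we(\beta,A\beta).\tag{8}$$
In particular, this quantity is unchanged when any $w\otimes\ell'$ is added to $A$.

Let $Z=\{A:A\beta=v\}$ attain $\theta$, and fix $\ell$ with $\ell(\beta)=1$. Choose $A\in Z$, $w\in V$ and $\ell'\in\beta^\perp$ uniformly and independently. Put $A'=A+w\otimes\ell'\in Z$.

For $c\ne0$, both $A+cw\otimes\ell$ and $A'+cw\otimes\ell$ are uniform on $\Gamma$. Since $D_{w,\ell}s(A)=D_{w,\ell}s(A')$, we get
$$\Pr[s(A)\ne s(A')]\le2(q-1)\varepsilon.$$

The step $A\to A'$ is the walk $T$ on a coset of $\operatorname{Hom}(W/K\beta,V)$. Its nontrivial eigenvalues are at most $1/q$. Let $\rho_g$ be the density of $\{s=g\}$ in $Z$. Applying the eigenvalue bound to each of these sets gives
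$$\Pr[s(A)\ne s(A')]\ge(1-1/q)\Big(1-\sum_g\rho_g^2\Big).$$
Thus some $g$ has $\rho_g\ge1-2\eta\ge3/4$. As $\rho_0=1-\theta\le9/16$, this $g$ is nonzero.

Subtracting $g1_Z$ from $s$ changes one array entry and lowers $\operatorname{wt}(s)$ by at least $1/(2N)$. Iterating Steps 1–3, we write the original $s$ as $s_e$ with $\|e\|\le2\varepsilon$.

**Step 4: $e$ is finite.** Let $\ell_0\in W^*$ be the first coordinate. For $w,w'\in V$ and $\ell\in W^*$, define
$$\Lambda s(A)=(D_{w,\ell}-D_{w,\ell_0})s(A+w'\otimes\ell)-(D_{w,\ell}-D_{w,\ell_0})s(A).$$
By (8), a finite $\beta$ contributes to $(D_{w,\ell}-D_{w,\ell_0})s_e$ only if $\ell(\beta)=0$. Its contribution then cancels in $\Lambda$. So every array $e$ satisfies
$$\Lambda s_e(A)=\sum_{\substack{\beta\text{ infinite}\\ \ell(\beta)\ne0}}\big[\sigma_we(\beta,A\beta+\ell(\beta)w')-\sigma_we(\beta,A\beta)\big].\tag{9}$$

Since $e_0$ is finite, $\Lambda s=0$. For our array $e$, the right side of (9) comes from an array of norm at most $2q\|e\|\le1/2$. That array vanishes by Lemma 6.

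Fix an infinite $\beta$ and choose $\ell$ with $\ell(\beta)\ne0$. Varying $w'$ shows that $\sigma_we(\beta,\cdot)$ is constant. Its weight is at most $q\|e\|<1$, so it is zero. This holds for every $w$.

Suppose $e(\beta,v)\ne0$. For a random $w$, we have $\sigma_we(\beta,v)=e(\beta,v)$ with probability at least $1-(q-1)\|e\|>0$. This is a contradiction, so $e$ is finite. ∎

## 5. Proofs of Theorems 2 and 3

In this section all arrays are finite. The *columns* of $e$ are the functions $e_v=e(\cdot,v):K^m\to G$. Put
$$X(e)=\{v:e_v\ne0\},\qquad \mu(e)=|X(e)|/N.$$

For $y:K^m\to G$ and an affine map $\pi$ on $K^m$, define $\pi_*y(b)=\sum_{\pi(a)=b}y(a)$. If $y\ne0$, its *order* $\operatorname{ord}y$ is the least $j\ge0$ such that $\pi_*y\ne0$ for some affine $\pi:K^m\to K^j$. Thus $\operatorname{ord}y\le m$, and $\pi_*y=0$ whenever the image of $\pi$ has dimension below $\operatorname{ord}y$. We call this dimension the *rank* of $\pi$. In particular,
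$$s_{h,f}(A)=0\quad\text{if }\operatorname{rank}A<\operatorname{ord}h.\tag{10}$$

Let $P_t$ be the code of all $f:V\to F$ with $\sum_{x\in K^t}f(B(x))=0$ for every affine $B:K^t\to V$. Then $P_t\subseteq P_j$ for $j\ge t$.

We use the following **isolation fact**. If $X\subseteq V$ has density below $q^{-j}$ and $v\in X$, then some linear $\iota:K^j\to V$ satisfies $v+\iota(x)\notin X$ for all $x\ne0$. A union bound over a random $\iota$ proves this.

**Lemma 8.** Suppose $s_{h,f}=s_e$ with $e\ne0$. Let $t=\operatorname{ord}h$, and let $j$ be the least order of a nonzero column of $e$.

1. If $\|e\|<1/q$, then $\mu(e)<q^{-j}$.
2. If $\mu(e)<q^{-j}$, then $j\ge t$ and $f\notin P_t$.

*Proof.* For part 1, it suffices to show that every nonzero column $y$ has at least $q^{j-1}$ nonzero entries. This is clear for $j=0$.

For $j\ge1$, fix $a\in\operatorname{supp}y$. Every linear $\pi:K^m\to K^{j-1}$ has $\pi_*y=0$, so it identifies $a$ with another point of $\operatorname{supp}y$. For a random $\pi$, each such collision has probability $q^{-(j-1)}$. The bound follows.

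For part 2, take a column $e_v$ of order $j$. Choose an affine $\pi:K^m\to K^j$ with $g=(\pi_*e_v)(0)\ne0$. Choose $\iota:K^j\to V$ isolating $v$ in $X(e)$. For $x\in K^j$, define
$$\pi_x=\operatorname{diag}(x)\,\pi,\qquad A_x(a)=v+\iota(\pi_x(a)).$$

Isolation gives $s_e(A_x)=((\pi_x)_*e_v)(0)$. This equals $g$ if every $x_i$ is nonzero. Otherwise it equals $0$, since $\pi_x$ then has rank below $j$.

Every $A_x$ has rank at most $j$, so (10) gives $j\ge t$. Moreover,
$$\sum_a\Big(\sum_{x\in K^j}f(A_x(a))\Big)h(a)=\sum_{x\in K^j}s_e(A_x)=(q-1)^jg\ne0.$$
Each map $x\mapsto A_x(a)$ is affine. Hence $f\notin P_j$, and so $f\notin P_t$. ∎

Theorem 7 and Lemma 8 together give
$$f\in P_{\operatorname{ord}h}\ \text{ and }\ \operatorname{rej}_h(f)\le\frac1{8q}\quad\Longrightarrow\quad f\in C_h.\tag{11}$$

**Lemma 9.** Let $t=\operatorname{ord}h$. Then $C_h\subseteq P_t$. If $s_{h,f}=s_e$ and $\mu(e)<q^{-m}$, then $k\,\delta(f,C_h)\le\|e\|$.

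*Proof.* Choose an affine $\pi:K^m\to K^t$ and an $F$-linear $\psi:G\to F$ with $\psi\circ\pi_*h\ne0$.

The translates of $\psi\circ\pi_*h$ span a nonzero finite space of characteristic $p$, on which the $p$-group $K^t$ acts. Counting orbits modulo $p$ gives a nonzero fixed vector, which is a nonzero constant function. So there are $c_b\in F$ such that the linear map
$$\Theta y=\sum_{b\in K^t}c_b\,\psi\circ(\pi+b)_*y$$
satisfies $\Theta h\equiv1$.

Let $B:K^t\to V$ be affine. Evaluate $s_{h,f}=s_e$ at the maps $B\circ(\pi+b)$, apply $\psi$, and sum with coefficients $c_b$. This gives
$$\sum_{x\in K^t}f(B(x))=\sum_{x\in K^t}(\Theta e_{B(x)})(x).\tag{12}$$
For $f\in C_h$ we may take $e=0$, so $C_h\subseteq P_t$.

Now assume $\mu(e)<q^{-m}$. For $v\in X(e)$, choose $\iota:K^t\to V$ isolating $v$, and put $B(x)=v+\iota(x-x_0)$. The left side of (12) does not depend on $x_0$, and the right side is $(\Theta e_v)(x_0)$. So $\Theta e_v$ is a constant, which we call $u(v)$. Set $u=0$ off $X(e)$. Then (12) says that $f-u\in P_t$.

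The array $e'=e-h\boxtimes u$ satisfies $s_{e'}=s_{h,f-u}$ and $\mu(e')<q^{-m}$. All orders are at most $m$, so Lemma 8(2) forces $e'=0$. Hence $f-u\in C_h$ and $\|e\|=k\operatorname{wt}(u)$. ∎

### Proof of Theorem 3

Let $G=F^{K^m}/\mathcal B$, and let $h(a)$ be the class of the indicator of $a$. Then $s_{h,f}(A)=f\circ A\bmod\mathcal B$, and $C_h$ is the lift. As $\mathcal B$ is proper and translation-invariant, $k=q^m$.

A random $m$-flat containing the image of a uniform $A$ is uniform, and it rejects whenever $A$ does. So it suffices to bound $\varepsilon=\operatorname{rej}_h(f)$ from below. Suppose $\varepsilon\le1/(8q)$, and take $e$ from Theorem 7.

Translation by $b\in K^m$ induces an automorphism $U_b$ of $G$ with $s_e(A(\cdot+b))=U_b\,s_e(A)$. So the arrays $(a,v)\mapsto e(a-b,v)$ and $U_b\circ e$ define the same function on $\Gamma$. Their difference has norm at most $4\varepsilon<1$, so they are equal by Lemma 6.

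Thus every nonzero column of $e$ has full support, and $\mu(e)=\|e\|q^{-m}<q^{-m}$. Lemma 9 gives $q^m\delta\le2\varepsilon$. ∎

### Proof of Theorem 2

**Construction.** Let $t=\operatorname{ord}h$. Testing a nonzero codeword with constant maps shows that $\sum_ah(a)=0$, so $t\ge1$.

Choose an affine $\pi:K^m\to K^t$ with $z=\pi_*h\ne0$. The constraint $z$ has order $t$ and weight $\kappa\le k$. Also $C_h\subseteq C_z\subseteq P_t$.

Put $R=\lfloor k/\kappa\rfloor$, so that $k/2\le R\kappa\le k$. Form $h^+$ by placing one copy of $h$ and $R$ copies of $z$ on affinely independent flats in $K^{m+R(t+1)}$. Its weight is $k+R\kappa\le2k$, and $C_h\subseteq C_{h^+}$.

For a uniform affine map,
$$s_{h^+,f}=Y_0+Y_1+\dots+Y_R,$$
where the $Y_i$ are independent. Here $Y_0$ is distributed as $s_{h,f}$, and the others as $s_{z,f}$.

Suppose $\varepsilon=\operatorname{rej}_{h^+}(f)\le1/(72q)$, and put $\zeta=\operatorname{rej}_z(f)$. Conditioning on the remaining variables shows that every subsum of the $Y_i$ takes some value with probability at least $1-\varepsilon$. Call this its *typical value*.

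**Each $Y_i$ has typical value $0$.** Let $s$ be $s_{h,f}$ or $s_{z,f}$, with typical value $g$. The function $s-g$ also comes from a finite array. By Theorem 7, $s-g=s_e$ with $\|e\|\le2\varepsilon<1$.

Pick $v\notin X(e)$. At the constant map with value $v$, we have $s_e=0$, and $s=0$ by (10). So $g=0$. Therefore $\operatorname{rej}_h(f)\le\varepsilon$ and $\zeta\le\varepsilon$.

**We have $R\zeta\le2\varepsilon$.** Otherwise $\varepsilon>0$, and some $r\le R$ has $2\varepsilon<r\zeta\le3\varepsilon$. The sum $Y_1+\dots+Y_r$ vanishes with probability at least $1-3\varepsilon>\varepsilon$, so its typical value is $0$. But exactly one of its terms is nonzero with probability at least $r\zeta(1-r\zeta)>\varepsilon$. This is a contradiction.

**Decoding.** By Theorem 7, $s_{z,f}=s_e$ with $\|e\|\le2\zeta<1/q$. Lemma 8, applied to $z$, shows that $\mu(e)<q^{-t}$ (trivially so if $e=0$). Since the domain of $z$ is $K^t$, Lemma 9 gives $f'\in C_z\subseteq P_t$ with
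$$\delta(f,f')\le\frac{2\zeta}{\kappa}\le\frac{4\varepsilon}{R\kappa}\le\frac{8\varepsilon}{k}.$$
Then $\operatorname{rej}_h(f')\le\varepsilon+k\,\delta(f,f')\le9\varepsilon\le1/(8q)$. By (11), $f'\in C_h$.

This proves $\operatorname{rej}_{h^+}(f)\ge\min\{k\delta/8,\,1/(72q)\}$, and in particular $C_{h^+}=C_h$. Theorem 1, applied to $h^+$, also gives the lower bound $\min\{k\delta/2,\,1/(24k)\}$. The two bounds together prove Theorem 2. ∎

## 6. Proof of Theorem 4

**(a)** Let $1\le r<d\le n$. Let $h$ be the indicator of $K^{d+1}\setminus(K^r\times\{0\})$, so that $k=q^{d+1}-q^r$.

Clearly $P_r\subseteq C_h$. Projection onto the first $r$ coordinates pushes $h$ forward to the constant $-1$. Hence $C_h=P_r$.

Let $f$ be the indicator of $\{x_1=\dots=x_d=0\}$. The fibres of an affine map $K^{d+1}\to K^d$ have size divisible by $q$, so $f\in P_{d+1}$. Therefore
$$s_{h,f}(A)=-\sum_{a\in K^r\times\{0\}}f(A(a)),\qquad \operatorname{rej}_h(f)\le q^{r-d}\le q^{r+1}/k.$$

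By the isolation fact, every nonzero $g\in P_r$ has $\operatorname{wt}(g)\ge q^{-r}\ge2q^{-d}$. So $\delta=q^{-d}$ and $k\delta\ge1$. Take $r=1$ and let $d$ grow.

**(b)** This example is related to the codeword of weight $3p-3$ in the code of the projective plane, found by Bagchi [B] and by De Boeck and Vandendriessche (see [SW]).

Let $n\ge m+1$. Let $\gamma$ be the reduction modulo $p$ of the integer polynomial $\big((x_1+x_2)^p-x_1^p-x_2^p\big)/p$. Put
$$f(x)=\gamma(x_1,x_2)\prod_{i=3}^{m+1}(1-x_i^{p-1}).$$
This is a reduced polynomial of degree $m(p-1)+1$.

We use two standard facts. Over $\mathbb F_p$, the code $C_h=P_m$ is the Reed–Muller code of degree $m(p-1)-1$ [KR]. A nonzero reduced polynomial of degree at most $m(p-1)+1$ is nonzero on at least a $(p-1)p^{-m-1}$ fraction of points [KLP]. Together they give $k\delta\ge(p-1)/p\ge2/3$.

On a line $x+\lambda c$, the polynomial $\gamma$ has degree at most $p$ in $\lambda$. Its sum over $\lambda\in\mathbb F_p$ is minus the coefficient of $\lambda^{p-1}$. That coefficient is
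$$(x_1+x_2)(c_1+c_2)^{p-1}-x_1c_1^{p-1}-x_2c_2^{p-1},$$
which vanishes whenever $c_1c_2(c_1+c_2)\ne0$.

Condition on the coordinates $A_3,\dots,A_{m+1}$ of $A$. Their common zero set in $K^m$ is empty or a flat of dimension at least $1$. In the first case the test accepts.

In the second case, partition the flat into parallel lines. The map $(A_1,A_2)$ sends their common direction to a uniform $c\in\mathbb F_p^2$. The test accepts unless $c_1c_2(c_1+c_2)=0$, so $\operatorname{rej}_h(f)\le3/p$.

Finally, $A$ is injective with probability at least $1-1/(p(p-1))\ge5/6$. So the flat test rejects with probability at most $4/p$.

**(c)** Let $\operatorname{char}F\nmid q$ and $n\ge2$, and let $h\equiv1$ on $K$.

The code is $\{0\}$ even if only injective maps are used. Indeed, if $g$ sums to zero on every line, it sums to zero on every plane. Adding the $q+1$ lines through $v$ in a plane then gives $q\,g(v)=0$.

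Take $f=1_{x_1=0}-1_{x_1=1}$, so that $\delta=2/q$. A map rejects exactly when its image lies in $\{x_1=0\}$ or in $\{x_1=1\}$. This has probability $2/q^2$, and at most that for injective maps. ∎

## 7. Sampling only injective maps

For $m\le n$, let $\operatorname{rej}^\circ_h(f)$ be the rejection probability for a uniformly random injective $A$, as in [KO].

**Proposition 10.**

1. If $m<n$, then $\operatorname{rej}_h^\circ(f)\ge\operatorname{rej}_h(f)/14$.
2. If $q\ge25k$, then $\operatorname{rej}_h^\circ(f)\ge\min\{k\delta/2,\,1/(24k)\}$.

*Proof.* For part 1, let $\varepsilon_j$ be the rejection probability among affine maps of rank $j$. Let $A_0$ be uniform of rank $j<m$, so that $j\le n-2$.

Choose $w,w'$ uniformly among pairs that are linearly independent modulo the image of the linear part of $A_0$. Choose $\ell$ uniformly among affine functions on $K^m$ that are nonconstant on the fibres of $A_0$.

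By (9), $\Lambda s_{h,f}(A_0-w\otimes\ell)=0$. The terms with $c=0$ cancel. What remains is a relation with coefficients $\pm1$ among the values of $s_{h,f}$ at
$$A_0+((c-1)w+iw')\otimes\ell\quad\text{and}\quad A_0+(iw'-w)\otimes\ell+cw\otimes\ell_0,$$
for $c\in K\setminus\{0\}$ and $i\in\{0,1\}$.

One of these maps is $A_0$, and all the others have rank $j+1$. The construction is equivariant under invertible affine changes of source and target, which act transitively on the maps of each rank. So each of the other maps is uniform of rank $j+1$. Hence $\varepsilon_j\le4q\,\varepsilon_{j+1}$.

The space $K^m$ has at most $4q^{d(m-d)}$ subspaces of dimension $d$. So a uniform map has rank $m-d$ with probability at most $4q^{d(m-d)-dn}\le4q^{-d^2-d}$. Therefore
$$\operatorname{rej}_h(f)\le\varepsilon_m\Big(1+4\sum_{d\ge1}4^d\,2^{-d^2}\Big)\le14\,\varepsilon_m.$$

For part 2, a uniform map fails to be injective with probability below $1/(q-1)\le1/(24k)$. If $\operatorname{rej}^\circ_h(f)<1/(24k)$, then $\operatorname{rej}_h(f)<1/(12k)$, and Theorem 1 gives $k\delta\le1/6$.

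Fix a nearest codeword. A uniform injective map queries exactly one erroneous point with probability at least $k\delta-k(k-1)\delta^2\ge k\delta/2$. In that event the test rejects. ∎

It remains open whether every single-orbit code has an $O(k)$-query test with rejection probability $\Omega(\min\{1,k\delta\})$ and constants independent of $q$.

## References

- **[B]** B. Bagchi, *The fourth smallest Hamming weight in the code of the projective plane over $\mathbb Z/p\mathbb Z$*, arXiv:1712.07391.
- **[BKSSZ]** A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, D. Zuckerman, *Optimal testing of Reed–Muller codes*, FOCS 2010.
- **[HRZS]** E. Haramaty, N. Ron-Zewi, M. Sudan, *Absolutely sound testing of lifted codes*, Theory of Computing, 2015.
- **[HSS]** E. Haramaty, A. Shpilka, M. Sudan, *Optimal testing of multivariate polynomials over small prime fields*, SIAM J. Comput., 2013.
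- **[KLP]** T. Kasami, S. Lin, W. Peterson, *New generalizations of the Reed–Muller codes, I*, IEEE Trans. Inform. Theory, 1968.
- **[KM]** T. Kaufman, D. Minzer, *Improved optimal testing results from global hypercontractivity*, arXiv:2202.08688.
- **[KMZ]** E. Kelman, U. Meir, K. Z. Zheng, *Optimal testing of Reed–Muller codes with an online adversary*, arXiv:2605.22813.
- **[KO]** T. Kaufman, I. Oppenheim, *High dimensional expansion implies amplified local testability*, arXiv:2107.10488.
- **[KR]** T. Kaufman, D. Ron, *Testing polynomials over general fields*, SIAM J. Comput., 2006.
- **[KS]** T. Kaufman, M. Sudan, *Algebraic property testing: the role of invariance*, STOC 2008.
- **[MZ]** D. Minzer, K. Zheng, *Optimal testing of generalized Reed–Muller codes in fewer queries*, arXiv:2304.05598.
- **[SW]** T. Szőnyi, Zs. Weiner, *Stability of $k$ mod $p$ multisets and small weight codewords of the code generated by the lines of PG(2,q)*, arXiv:1901.09649.
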